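\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
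\newcommand{\sB}{\mathsf B}\newcommand{\sD}{\mathsf D}\newcommand{\sP}{\mathsf P}
\newcommand{\fd}{\mathfrak d}\newcommand{\fm}{\mathfrak m}
\newcommand{\tu}{\tilde u}\newcommand{\tv}{\tilde v}

\title{Well-Posedness and Non-Existence for the 2D Boussinesq\\
Wave Kinetic Equation Without Angular Cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the kinetic equation of Shavit--B\"uhler--Shatah for
two-dimensional internal waves. Xiang solved it locally in the weighted spaces
$L^\infty_m$, $m>4$, after cutting off the directions $\cos\theta=0$ and
$|\cos\theta|=\frac12$. We remove both cut-offs. The full equation is locally
well posed for data with the additional decay $\exp(-a|\xi|^{1/2})$ in the
horizontal wave number $\xi$, and the cut-off solutions converge to its
solution. The exponent $\frac12$ is optimal. In particular, some Schwartz data
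have no solution in any $L^\infty_m$, $m>4$, on any time interval. This
obstruction disappears when the zero-frequency shear modes are populated. For
every $m>4$, an open dense set of nonnegative data in $L^\infty_m$ has a unique
local solution, with an arbitrarily small loss in the decay exponent.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background on internal waves}

Internal gravity waves exchange energy through resonant triads, and the slow
evolution of their spectrum is modelled by a three-wave kinetic equation (WKE).
McComas and Bretherton~\cite{MB} singled out the triads with widely separated
scales. Two of their mechanisms are central here. In \emph{induced diffusion},
a long wave of almost zero frequency scatters a short wave into a neighbouring
one. In \emph{parametric subharmonic instability}, a long wave amplifies two
short waves of half its frequency.

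\subsection{The two-dimensional kinetic equation and its angular cut-off}

Shavit, B\"uhler and Shatah~\cite{SBS1,SBS2} derived a two-branch WKE from the
Boussinesq system in a vertical plane. Its rigorous study was begun by
Xiang~\cite{X}. She multiplied the kernel by one angular cut-off for each mode
of the triad, vanishing near $\cos\theta=0$ and near $|\cos\theta|=\frac12$.
She proved that the resulting operator $\cC_\varepsilon$ is bounded on
$L^\infty_m$ for $m>4$, which gives local well-posedness, with constants that
depend on the width $\varepsilon$ of the cut-off
\cite[Theorem 1.2, Corollary 1.3]{X}. She also showed that the operator becomes
unbounded when the second cut-off is dropped, and found a dissipative structure
in the leading terms removed by the first \cite[Sections 6--7]{X}. The Cauchy
problem without either cut-off was left open.

\subsection{Mathematical wave kinetic theory}

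For the derivation of kinetic equations from dispersive PDEs we refer to
Deng--Hani~\cite{DH} and the survey in~\cite{X}. For four-wave equations with
radial dispersion, Germain--Ionescu--Tran~\cite{GIT} developed a local theory
in weighted spaces, and Ampatzoglou--L\'eger~\cite{AL} and Zhu~\cite{Z} found
sharp thresholds for ill-posedness in weighted $L^\infty$.

The closest results for unbounded collision operators concern water waves.
Pan--Wu~\cite{PW} constructed solutions of the gravity-wave equation by
freezing the long waves and splitting the resulting linear operator into a
dissipative part and a bounded part. Deng--Ionescu--Pusateri~\cite{DIP} proved
well-posedness for that equation in weighted Sobolev spaces. They also treated
the one-dimensional gravity--capillary equation, where a degenerate resonance
produces a relaxation rate with an inverse square-root singularity. We adopt
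the splitting of~\cite{PW}. In our problem a third part remains, which is
neither dissipative nor bounded: an inverse square-root singularity appears as
a \emph{growth} rate.

\subsection{The WKE without cut-off}

A mode is a pair $\alpha=(\sigma,k)$ with $\sigma=\pm1$ and
$k=(\xi,\zeta)=|k|(\cos\theta,\sin\theta)\ne0$. The measure $d\alpha$ is
Lebesgue measure on each branch. We write
\[
 r=|k|,\qquad s=\sigma r,\qquad e=k/s=(\om,y)=(\cos\phi,\sin\phi).
\]
Thus $\om=\sigma\cos\theta$ is the frequency, $|\xi|=r|\om|$, and
$d\alpha=r\,ds\,d\phi$. A subscript $j\in\{1,2,3\}$ denotes evaluation at the
mode $\alpha_j$. The equation is
\begin{equation}\label{WKE}
 \partial_tn_1=\cC(n)_1
 :=\int\om_1\bigl(\om_1n_2n_3+\om_2n_1n_3+\om_3n_1n_2\bigr)\,d\nu_1,
\end{equation}
where
\[
 d\nu_1=\Gamma^2\,\delta(k_1+k_2+k_3)\,\delta(\om_1+\om_2+\om_3)\,
 d\alpha_2\,d\alpha_3,\qquad \Gamma=\pi^2hS,
\]
with $h=y_1+y_2+y_3$ and $S=s_1+s_2+s_3$. The modes with $\xi=0$ are the
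\emph{shear modes}. The distance to the second direction excluded in~\cite{X}
is measured by
\[
 \fd=\bigl||\om|-\tfrac12\bigr|.
\]

\subsection{Main Results}

\begin{definition}
Let $\jb x=(1+|x|^2)^{1/2}$. The spaces $L^\infty_m$ and $G_{m,a}$ are defined
by the norms
\[
 \|n\|_m=\operatorname{ess\,sup}\jb k^m|n|,\qquad
 \|n\|_{m,a}=\operatorname{ess\,sup}\jb k^me^{a\jb\xi^{1/2}}|n|.
\]
A \emph{solution} on $[0,T]$ with datum $n_0$ is a function $n\ge0$ that is
bounded in $L^\infty_\mu$ for some $\mu>4$ and satisfies
$n(t)=n_0+\int_0^t\cC(n)\,d\tau$ almost everywhere. A \emph{shear patch} is a
set $U=\{s\in I,\ |\om|\le c\}$, where $c>0$ and $I\subset\R\setminus\{0\}$ is
a compact interval of positive length.
\end{definition}

For such $n$ every term of \eqref{WKE} converges absolutely; see
Section~\ref{sec:dec}.

\begin{theorem}[Local well-posedness without cut-off]\label{thmA}
Let $m>4$ and $0<b<a$. There are $c,C>0$ with the following properties. If
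$n_0\ge0$ and $\|n_0\|_{m,a}\le M$, then \eqref{WKE} has a solution
$n\in C([0,T];G_{m,b})$ with $T=c/M$ and $\|n(t)\|_{m,b}\le CM$. It is the only
solution that is bounded in some $G_{m',a'}$ with $m'>4$, $a'>0$. For two such
data,
\[
 \|n(t)-n'(t)\|_{m,b}\le C\|n_0-n_0'\|_{m,a}.
\]
The same holds for the cut-off equations of~\cite{X}, with $c,C$ independent of
$\varepsilon$. Their solutions converge to $n$ almost everywhere along any
sequence $\varepsilon\to0$.
\end{theorem}

\begin{theorem}[Polynomial decay in the presence of shear modes]\label{thmB}
Let $m>4$ and $0\le n_0\in L^\infty_m$. Assume that, for some $c>0$, either
\begin{enumerate}
\item[\rm(i)] $n_0\ge c\jb k^{-m}$; or
\item[\rm(ii)] $m>5$ and $n_0\ge c$ on a shear patch.
\end{enumerate}
Then there is $T>0$ such that \eqref{WKE} has exactly one solution on $[0,T]$.
It belongs to $C([0,T];L^\infty_\mu)$ for every $\mu<m$. Near $n_0$, the
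solution map is Lipschitz from the nonnegative cone of $L^\infty_m$ to
$C([0,T];L^2)$.
\end{theorem}

Condition (i) describes the interior of the nonnegative cone of $L^\infty_m$,
which is open and dense in that cone.

\begin{theorem}[Non-existence]\label{thmC}
Let $0\le n_0\le C\om^2\jb k^{-m}$ with $m>4$. Suppose that $n_0\ge c>0$ near a
mode of frequency $\om_0\in\{\pm1\}$. There is $A>0$ with the following
property. If \eqref{WKE} has a solution on some interval $[0,T]$, $T>0$, then
for some $c',C'>0$
\[
 n_0\le C'e^{-c'|k|^{1/2}}\qquad\text{almost everywhere on}\quad
 \Sigma=\Bigl\{\frac A{|k|}\le\frac12+\om_0\om\le\frac{2A}{|k|}\Bigr\}.
\]
\end{theorem}

\begin{corollary}[A dichotomy for Schwartz data]\label{cor}
Let $n_0\ge0$ be even in $k$ and Schwartz on each branch, and not identically
zero on $\{\zeta=0\}$. Suppose that $\log(1/n_0)=o(|k|^{1/2})$ as
$|k|\to\infty$, uniformly on $\{\fd\le\frac1{10}\}$. Then \eqref{WKE} has a
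local solution if and only if $n_0$ is not identically zero on $\{\xi=0\}$.
\end{corollary}

For example, the datum $\exp(-\jb k^\beta)$ has a solution for every $\beta>0$.
The datum $\xi^2\exp(-\jb k^\beta)$ has one if and only if $\beta\ge\frac12$.

\paragraph{Contributions and scope.}
To our knowledge these are the first existence results for \eqref{WKE} with no
cut-off. Theorem~\ref{thmC} shows that the well-posedness theorem of~\cite{X}
is false for the full equation, and that the exponent $\frac12$ in
Theorem~\ref{thmA} cannot be lowered.

The results come from a competition between the two interactions that the
cut-offs remove. Subharmonic instability amplifies a short wave at a rate of
order $(\fd+|k|^{-1})^{-1/2}$, which reaches $|k|^{1/2}$. Induced diffusion
almost conserves $\xi$, so a weight $e^{a\jb\xi^{1/2}}$ can absorb this growth.
If shear modes are present, induced diffusion also moves waves across the
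direction $\fd=0$. Since $\fd^{-1/2}$ is integrable in the angle, the averaged
growth is then finite. Thus the interactions removed by the first cut-off
control those removed by the second.

We do not know whether Theorem~\ref{thmB} holds with $\mu=m$, or whether (ii)
suffices for $4<m\le5$.

Several tools are borrowed. Weights with a shrinking radius are standard in
Gevrey estimates; see for instance~\cite{DG}. Lemma~\ref{lem:energy} follows
Davies' method for symmetric Markov generators~\cite{Da,CKS}. Passing from
$L^p$ to $L^\infty$ by iterating Duhamel's formula twice is an idea of
Vidav~\cite{V} and Guo~\cite{G}. All the estimates that we use are proved below.

\subsection{Organization of the article}

Section~\ref{sec:geo} estimates the resonant measure in all directions and for
all sign configurations. Section~\ref{sec:gev} proves Theorem~\ref{thmA}.
Section~\ref{sec:lin} contains the linear estimate in the presence of shear
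modes, and Section~\ref{sec:poly} deduces Theorem~\ref{thmB}.
Section~\ref{sec:non} proves Theorem~\ref{thmC} and Corollary~\ref{cor}.

\section{Structural Properties and Resonance Geometry}\label{sec:geo}

\subsection{Triad identities and co--area representation}

Fix $\alpha_1$ with $\om_1\ne0$; the other modes form a null set. No resonant
triad through $\alpha_1$ is collinear, since $\om_1+\om_2+\om_3$ would then be
an odd multiple of $\om_1$. The equation $\sum s_je_j=0$ therefore determines
$(s_2,s_3)$ from $(\phi_2,\phi_3)$, and
\begin{equation}\label{sine}
 r_2|e_2\times e_3|=r_1|e_1\times e_3|.
\end{equation}
Frequency resonance reads $e_1+e_2+e_3=(0,h)$. Take the cross product with each
$e_j$ and use $k_1\times k_2=k_2\times k_3=k_3\times k_1$. This gives
\begin{equation}\label{triad}
 (s_3-s_2,\ s_1-s_3,\ s_2-s_1)=\Lambda\,(\om_1,\om_2,\om_3),\qquad
 \Lambda=\frac{hs_1}{e_2\times e_3}.
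\end{equation}
The proportionality is the classical consequence of the conservation of energy
and pseudo-momentum; see~\cite{R,SBS1}. Integrating out $s_2$ and $s_3$, we get
\begin{equation}\label{coarea}
 d\nu_1=\pi^4h^2S^2\frac{r_2r_3}{|e_2\times e_3|}\,d\fm
       =\pi^4|h\Lambda|S^2\frac{r_2r_3}{r_1}\,d\fm,\qquad
 d\fm=\delta(\om_1+\cos\phi_2+\cos\phi_3)\,d\phi_2\,d\phi_3.
\end{equation}
The measure $\fm$ lives on a regular curve in the torus, whose two projections
are at most two-to-one. On this curve
\begin{equation}\label{mproj}
 |y_3|\,d\fm=|d\phi_2|,\qquad |y_2|\,d\fm=|d\phi_3|,\qquad
 |y_2y_3|\,d\fm=|d\om_2|.
\end{equation}

The measure $d\Pi=d\nu_1\,d\alpha_1$ is symmetric in the three modes. In
particular, for almost every $\alpha_1$, a given null set of modes is
$\nu_1$-null in $\alpha_2$ and in $\alpha_3$. We may therefore work with
functions defined almost everywhere, and we omit this qualification.

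\subsection{Estimates for the resonant measure}

Fix a small absolute constant $\delta_0$. A mode of a triad is \emph{low} if
its radius is at most $\delta_0$ times each of the other two radii. Define
\[
 \sD=\{\alpha_2\text{ low},\ s_1s_3>0\},\quad
 \sP=\{\alpha_2\text{ low},\ s_1s_3<0\},\quad
 \sB=\{\text{neither $\alpha_2$ nor $\alpha_3$ is low}\}.
\]
The sets $\sD$ and $\sP$ describe induced diffusion and subharmonic
instability. Both are invariant under $\alpha_1\leftrightarrow\alpha_3$. On
$\sB$ we have $r_2\sim r_3\gtrsim r_1$. From \eqref{triad} and
$\xi_1+\xi_3=-s_2\om_2$ we obtain
\begin{align}
 &\text{on }\sD\cup\sP:&& r_3/r_1=1+O(r_2/r_1),\qquad
   |\om_3/\om_1|=1+O(r_2/r_1),\label{DP}\\
 &\text{on }\sD:&& \om_1\om_3<0,\quad |\om_2|\lesssim|\om_1|r_2/r_1,\quad
   |\xi_3/\xi_1|=1+O(r_2^2/r_1^2),\label{onD}\\
 &\text{on }\sP:&& \om_1\om_3>0,\quad
   |\om_2+2\om_1|\lesssim|\om_1|r_2/r_1,\quad |\om_1|,|\om_3|\le\tfrac23.
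   \label{onP}
\end{align}
Put $\om_*=\max_j|\om_j|$ and
$\sB_R^\pm=\sB\cap\{R\le r_2<2R,\ \pm s_2s_3>0\}$.

\begin{lemma}[The resonant measure]\label{lem:meas}
\leavevmode
\begin{enumerate}
\item[\rm(a)] Let $0<|\rho|\le\delta_0r_1$ and $\iota=\pm1$. There is exactly
one resonant triad with $s_2=\rho$, $\iota y_2>0$ and $s_1s_3>0$. We denote its
third mode by $\alpha_1^{\rho,\iota}$. These two arcs contain $\sD$, and on each
\[
 d\nu_1=4\pi^4r_1^2\bigl(1+O(|\rho|/r_1)\bigr)|\rho|\,d\rho.
\]
\item[\rm(b)] For $0<\rho\le r_1$,
$\ \nu_1(\sP\cap\{r_2\le\rho\})\lesssim\rho^4(\fd_1+\rho/r_1)^{-1/2}$.
\item[\rm(c)] We have $|\om_1|\lesssim r_1/R$ on $\sB_R^+$, and
\[
 \int_{\sB_R^+}\om_*\,d\nu_1\lesssim\frac{R^5}{r_1},\qquad
 \int_{\sB_R^-}\om_*\,d\nu_1\lesssim r_1^2R^2,\qquad
 \nu_1(\sB_R^\pm)\lesssim\frac{R^5}{r_1}\log\frac2{|\om_1|}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Set $k_3=-k_1-\rho e_2$ and $\Xi(\phi_2)=\om_1+\cos\phi_2+\om_3$, so that
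\begin{equation}\label{radial}
 d\nu_1=\Gamma^2|\rho|\,|\Xi'|^{-1}\,d\rho\quad\text{at each simple zero of }\Xi.
\end{equation}
When $\sigma_3=\sigma_1$, the function $\om_1+\om_3$ of $\phi_2$ is
$O(|\rho|/r_1)$ in $C^1$. Hence $\Xi$ has exactly two zeros, within
$O(|\rho|/r_1)$ of $\pm\pi/2$. There $|\Xi'|$, $h^2$ and $S^2/(4r_1^2)$ all
equal $1+O(|\rho|/r_1)$.

(b) On $\sP$ we have $|S|\le2r_2$, $|\Lambda|\lesssim r_1/|\om_1|$ and
$|y_3|\gtrsim1$. By \eqref{coarea} and \eqref{mproj},
$d\nu_1\lesssim\rho^3r_1|\om_1|^{-1}|d\phi_2|$. By \eqref{onP}, $\phi_2$ lies in
$\{|\cos\phi_2+2\om_1|\le\eta\}$ with $\eta=C|\om_1|\rho/r_1$. This set has
measure $O(\eta(\fd_1+\eta)^{-1/2})$. Finally
$\fd_1+\eta\gtrsim\fd_1+\rho/r_1$, because $\fd_1\ge\frac14$ when
$|\om_1|\le\frac14$.

(c) We first show that $\fm(\sB_R^\pm)\lesssim1$. Let $Y=|y_2|+|y_3|$. The part
where $Y\ge\frac14$ has bounded measure by \eqref{mproj}. Where $Y<\frac14$,
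the frequencies $\om_2,\om_3$ are close to $1$ in modulus and have opposite
signs. The identity $|\om_1||\om_2-\om_3|=|y_2+y_3||y_2-y_3|$ then gives
\[
 |\om_1|\sim|y_2+y_3||y_2-y_3|,\qquad |e_1\times e_3|\sim1,\qquad
 |e_2\times e_3|=|\om_2(y_2+y_3)+y_2\om_1|\sim|y_2+y_3|.
\]
By \eqref{sine}, $|y_2+y_3|\sim r_1/R$, and so $|y_2-y_3|\sim|\om_1|R/r_1$.
Thus $Y$ is comparable on this part to a fixed number $Y_0$. By \eqref{mproj},
$\int_{Y\lesssim Y_0}Y\,d\fm\lesssim Y_0$, which proves the claim.

By \eqref{triad}, $\om_*|\Lambda|\lesssim R$. Hence
$\om_*\,d\nu_1\lesssim S^2R^3r_1^{-1}\,d\fm$. On $\sB_R^+$ we have
$|S|\lesssim R$ and $|\om_1|\le|e_2+e_3|\lesssim r_1/R$, which gives the first
two assertions.

On $\sB_R^-$ we have $|S|\le2r_1$ and $|e_2-e_3|\lesssim r_1/R$. So $\om_2$ and
$\om_3$ equal $-\om_1/2+O(r_1/R)$. If $r_1/R$ is small, then $|y_2y_3|\gtrsim1$
and \eqref{mproj} gives $\fm(\sB_R^-)\lesssim r_1/R$. Otherwise this bound
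follows from the claim. This proves the third assertion.

For the last one, note that $d\fm\lesssim|d\om_2|$ where $\om_*\le\frac12$, and
that $\om_*\ge\max(|\om_1|,|\om_2|)$. Thus
$\int_{\sB_R^\pm}\om_*^{-1}d\fm\lesssim\log(2/|\om_1|)$.
\end{proof}

\subsection{Decomposition of the collision operator}\label{sec:dec}

The symmetry $\alpha_2\leftrightarrow\alpha_3$ gives
\[
 \cC(n)=\cL_nn+\cG(n,n),\qquad \cL_g=\cD_g+\cP_g+\cA(g),
\]
where $\cA(g)$ acts by multiplication and
\begin{align*}
 (\cD_gf)_1&=2\int_{\sD}g_2\bigl(\om_1^2f_3-|\om_1\om_3|f_1\bigr)d\nu_1,&
 \cA(g)_1&=2\int_{\sD\cup\sP\cup\sB}\om_1\om_2\,g_3\,d\nu_1,\\
 (\cP_gf)_1&=2\int_{\sP}g_2\bigl(\om_1^2f_3+|\om_1\om_3|f_1\bigr)d\nu_1,&
 \cG(g,f)_1&=\int_{\sB}\om_1^2\,g_2f_3\,d\nu_1.
\end{align*}
The form $\cG$ is symmetric. Define
\[
 V=\om^2\bigl(\fd+\jb r^{-1}\bigr)^{-1/2}\lesssim\jb\xi^{1/2}.
\]
Summing Lemma~\ref{lem:meas} over dyadic scales gives, for $\mu>4$,
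\begin{gather}
 \int_\sD\om_1^2\jb{r_2}^{-\mu}d\nu_1\lesssim\xi_1^2,\qquad
 \int_\sD\om_1^2\jb{r_2}^{-\mu}\frac{r_2^2}{r_1^2}\,d\nu_1\lesssim1,
 \label{kD}\\
 \int_\sP\om_1^2\jb{r_2}^{-\mu}d\nu_1\lesssim V_1,\qquad
 \int_\sB|\om_1|\om_*\jb{r_2}^{-\mu}d\nu_1\lesssim\jb{r_1}^{4-\mu}.
 \label{kP}
\end{gather}
For the integral over $\sP$ we used
$\fd+\rho/r\ge\min(1,\rho)(\fd+\jb r^{-1})$. Since also
$\nu_1(\sD\cup\sP)\lesssim r_1^4$, it follows that
\begin{equation}\label{AG}
 |\cA(g)|\lesssim\|g\|_\mu,\qquad
 \|\cG(g,f)\|_{2\mu-4}\lesssim\|g\|_\mu\|f\|_\mu.
\end{equation}
In particular, every solution satisfies $\partial_tn\ge-C\jb\xi^2n$. Hence
\begin{equation}\label{persist}
 n(t)\ge e^{-Ct\jb\xi^2}n_0.
\end{equation}

\subsection{The linear equation}

Let $g(t)\ge0$ be bounded in $L^\infty_\mu$ for some $\mu>4$, let
$\mathfrak a(t,\alpha)$ be bounded, and put $\cL=\cD_g+\cP_g+\mathfrak a$. Then
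$\cL=\cK-\ell$, where $\ell$ is a function and
\[
 (\cK f)_1=2\int_{\sD\cup\sP}g_2\om_1^2f_3\,d\nu_1,\qquad
 |\ell|+\jb k^{-q}\cK\jb k^q\lesssim_q\jb\xi^2\quad(q\in\R).
\]
Subsolutions and supersolutions of
\begin{equation}\label{lin}
 \partial_tf=\cL f+F
\end{equation}
are always understood to be polynomially bounded in $k$ and absolutely
continuous in $t$. For $f_0,F\ge0$, we iterate
\begin{equation}\label{duh}
 f(t)=e^{-\int_0^t\ell}f_0
 +\int_0^te^{-\int_\tau^t\ell}\,(\cK f+F)(\tau)\,d\tau,
\end{equation}
starting from $0$. The iterates increase to the \emph{minimal solution}. It
lies below every nonnegative supersolution with initial value at least $f_0$.

\begin{lemma}[Comparison]\label{lem:comp}
Let $E$ be a set of modes, possibly empty. Suppose that $\partial_tz\le\cL z$
and $\partial_tw\ge\cL w$ outside $E$, with $w\ge0$. Suppose that $z\le0$ on
$E$ and at the initial time, and that $z_+=o(w)$ uniformly as $|\xi|\to\infty$.
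Then $z\le0$.
\end{lemma}

\begin{proof}
For $\eta>0$, the function $z_\eta=(z-\eta w)_+$ vanishes on $E$ and for large
$|\xi|$. Choose $q$ with $z\lesssim\jb k^q$. Then
$\partial_tz_\eta\le C_\eta\jb k^q\|z_\eta\|_{-q}$, and Gronwall's inequality
gives $z_\eta=0$.
\end{proof}

\section{Well-Posedness with Stretched-Exponential Decay}\label{sec:gev}

\subsection{Barriers}

Induced diffusion displaces $\zeta$ at a speed of at most $O(\xi^2)$, and it
barely changes $\xi$. This suggests the weights
\[
 w=|\xi|^j\jb r^{-1}Q^{-q}e^{-a\jb\xi^{1/2}},\qquad Q=\jb r+\xi^2,\qquad
 j,q,a\ge0.
\]

\begin{lemma}[Barrier estimate]\label{lem:bar}
Let $\mu>4$ and $0\le g\le\jb k^{-\mu}e^{-a\jb\xi^{1/2}}$. Then
\[
 \cD_gw\le C\bigl(1+a\jb\xi^{1/2}\bigr)w,\qquad \cP_gw\le CVw,
\]
with $C$ uniform for $a$ in bounded sets.
\end{lemma}

\begin{proof}
The function $\jb\cdot^{1/2}$ is subadditive. Together with \eqref{DP} this
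gives
\begin{equation}\label{wratio}
 w_3\lesssim w_1e^{a\jb{\xi_2}^{1/2}}\quad\text{on }\sD\cup\sP.
\end{equation}
The bound for $\cP_g$ now follows from \eqref{kP}. For $\cD_g$, put
\[
 \hat w=\frac w{|\om|}=|\xi|^{j-1}\frac r{\jb r}\,Q^{-q}e^{-a\jb\xi^{1/2}},
 \qquad\text{so that}\qquad
 (\cD_gw)_1=2w_1\int_\sD g_2|\om_1\om_3|
 \Bigl(\frac{\hat w_3}{\hat w_1}-1\Bigr)d\nu_1.
\]
We estimate the four factors of $\hat w$ by \eqref{onD} and $|r_3-r_1|\le r_2$.
For the last factor we also use $|e^x-1|\le|x|e^{|x|}$. The result is
\[
 \Bigl|\frac{\hat w_3}{\hat w_1}-1\Bigr|\lesssim e^{a\jb{\xi_2}^{1/2}}
 \Bigl[\bigl(1+a\jb{\xi_1}^{1/2}\bigr)\frac{r_2^2}{r_1^2}
 +\frac{r_2}{r_1\jb{r_1}^2}+\frac{r_2}{Q_1}\Bigr].
\]
The exponential is absorbed by $g_2$. It remains to integrate the bracket
against $\xi_1^2\jb{r_2}^{-\mu}r_2\,dr_2$, by Lemma~\ref{lem:meas}(a). This
gives the claim, because $\xi^2\le\min(r^2,Q)$ and $\mu>4$.
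\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

Write $w_{[a']}$ for the weight with $j=0$, $q=m-1$ and radius $a'\in[b,a]$.
Then
\[
 \jb\xi^{2-2m}\le\jb k^me^{a'\jb\xi^{1/2}}w_{[a']}\le1.
\]
On $\sB$ we have $Q_1\lesssim\max(Q_2,Q_3)$ and
$\min(Q_2,Q_3)\gtrsim\jb{r_2}\gtrsim\jb{r_1}$. Hence
$w_{[a'],2}\,w_{[a'],3}\lesssim w_{[a'],1}\jb{r_2}^{-m}$, and \eqref{kP} gives
\begin{equation}\label{Gw}
 \cG(w_{[a']},w_{[a']})\lesssim w_{[a']}.
\end{equation}

\paragraph{Invariant set.}
Let $\varkappa=(a-b)/5$, $\lambda=C_1M$ and $T=\varkappa/\lambda$, with $C_1$
large. For $i=1,3,4$ put $w^{(i)}(t)=w_{[a-i\varkappa-\lambda t]}$. There is
$C_0$ such that $n_0\le C_0Mw^{(1)}(0)$. Let
\[
 \cS=\{g:\ 0\le g\le C_0Mw^{(1)}\text{ on }[0,T]\}.
\]
For $g\in\cS$, Lemma~\ref{lem:bar} and \eqref{AG} give
\begin{equation}\label{super}
 (\partial_t-\cL_g)w^{(i)}\ge(\lambda-CM)\jb\xi^{1/2}w^{(i)}
 \ge\tfrac12\lambda w^{(i)}.
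\end{equation}
Let $\Phi(g)$ be the minimal solution of $\partial_tf=\cL_gf+\cG(g,g)$ with
datum $n_0$. By \eqref{Gw} and \eqref{super}, $C_0Mw^{(1)}$ is a supersolution.
Thus $\Phi(g)\in\cS$.

\paragraph{Contraction.}
Let $f,f'\in\cS$ solve these equations for $g,g'\in\cS$, possibly with
different data. Put $u=g-g'$ and $v=f-f'$. Suppose that $|u|\le Dw^{(3)}$ and
$|v(0)|\le D_0w^{(3)}(0)$. Then
\[
 \partial_tv=\cL_gv+F,\qquad F=\cL_uf'+\cG(u,g+g').
\]
We have $f'\lesssim M\jb\xi^{-2}w^{(3)}$. So \eqref{kD}--\eqref{AG},
\eqref{wratio} and \eqref{Gw} give $|F|\le CMDw^{(3)}$, even with absolute
values inside all the integrals.

The function $|v|$ is a subsolution with source $CMDw^{(3)}$. By \eqref{super},
$(D_0+\frac12D)w^{(3)}$ is a supersolution if $C_1$ is large.
Lemma~\ref{lem:comp}, with $w=w^{(4)}$, yields
\begin{equation}\label{contr}
 |v|\le\bigl(D_0+\tfrac12D\bigr)w^{(3)}.
\end{equation}
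Hence $\Phi$ is a contraction of $\cS$ for the complete metric
$\sup|u|/w^{(3)}$. Its fixed point is the required solution. It is Lipschitz in
time with values in $G_{m,b}$, since $|\partial_tn|\lesssim M^2w^{(3)}$.

The dependence on the data also follows from \eqref{contr}. So does uniqueness:
apply the argument with $(m',a',a'/2)$ in place of $(m,a,b)$, on successive
time intervals of equal length.

\paragraph{Removal of the cut-off.}
The cut-off multiplies $\nu_1$ by a symmetric factor with values in $[0,1]$.
None of the estimates above uses cancellation between different triads. They
therefore give solutions $n^\varepsilon\in\cS$, with the same constants. The
difference $v^\varepsilon=n^\varepsilon-n$ satisfies
\[
 \partial_tv^\varepsilon=\cL_nv^\varepsilon+\cL_{v^\varepsilon}n^\varepsilon
 +\cG(v^\varepsilon,n+n^\varepsilon)+(\cC_\varepsilon-\cC)(n^\varepsilon).
\]
The last term tends to zero by dominated convergence. Along a sequence
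$\varepsilon\to0$, let $\bar v=\limsup|v^\varepsilon|$ and
$D=\sup\bar v/w^{(3)}<\infty$. By \eqref{duh} and Fatou's lemma,
\[
 \bar v\le\hat v:=\int_0^te^{-\int_\tau^t\ell}
 \bigl(\cK\bar v+CMDw^{(3)}\bigr)d\tau.
\]
By \eqref{super}, $\hat v\le Dw^{(3)}$. Moreover $\hat v$ is a subsolution with
source $CMDw^{(3)}$ and datum $0$. As in \eqref{contr},
$\hat v\le\frac12Dw^{(3)}$. Thus $D=0$. \qed

\section{Linear Estimates in the Presence of Shear Modes}\label{sec:lin}

In this section $\cL=\cD_g+\cP_g+\mathfrak a$. We assume that, for some
$\mu_0>4$ and some shear patch $U$,
\begin{equation}\label{ell}
 0\le g\le M\jb k^{-\mu_0},\qquad g\ge M^{-1}\text{ on }U,\qquad
 |\mathfrak a|\le M.
\end{equation}
Constants may depend on $M$, $U$, the exponents and an upper bound for $T$. No
regularity of $g$ is assumed. For $j\in\{0,2\}$ and $\mu\in\R$, put
$[f]_\mu=\||\om|^{-j}f\|_\mu$.

\begin{proposition}[Propagation of polynomial bounds]\label{prop:lin}
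Let $\mu<\mu'$ be real numbers, and let $f_0,F\ge0$ satisfy
\[
 Z:=[f_0]_{\mu'}+\sup_t\,[F(t)]_{\mu'}<\infty.
\]
Then the minimal solution $f$ of \eqref{lin} satisfies
$\sup_t[f(t)]_\mu\le CZ$. Every subsolution with initial value at most $f_0$
lies below $f$.
\end{proposition}

The proof uses a Hardy-type inequality, a weighted $L^p$ estimate, and the
smoothing effect of two successive collisions.

\subsection{Parametrization of the induced-diffusion arcs}

Fix $L$, and consider the triad of Lemma~\ref{lem:meas}(a) with $|\rho|\le L$
and $r_1$ large. Write
\[
 \vartheta=1/s_1,\qquad s_3=s_1+x,\qquad \om_2=\vartheta\om_1z.
\]
The relation $s_3^2=|k_1+k_2|^2$ and \eqref{triad} become
\[
 x=\frac{2\rho\,e_1\cdot e_2+\vartheta\rho^2}{2+\vartheta x},\qquad
 z=\frac{-x}{1+\vartheta(x-\rho)},\qquad
 e_2=\Bigl(\vartheta\om_1z,\ \iota\sqrt{1-(\vartheta\om_1z)^2}\Bigr).
\]
By the implicit function theorem, $x$ and $z$ are smooth functions of
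$(\vartheta,e_1,\rho)$ for small $|\vartheta|$, including $\vartheta=0$. We have
\begin{equation}\label{jump}
\begin{gathered}
 x=-z=\iota\rho y_1\quad\text{at }\vartheta=0,\\
 \om_3=-\om_1(1+\vartheta z),\qquad
 e_3=-\frac{e_1+\vartheta\rho e_2}{1+\vartheta x},\qquad
 \frac1{s_3}=\frac\vartheta{1+\vartheta x}.
\end{gathered}
\end{equation}

\subsection{Control of the cusp by the dissipation}

Define the Dirichlet form
\[
 \cE_g(u)=\int_\sD g_2|\om_1\om_3|\,(u_1-u_3)^2\,d\Pi.
\]

\begin{lemma}[Hardy-type inequality]\label{lem:hardy}
If $\jb ku\in L^2$, then
\[
 \int Vu^2\,d\alpha\lesssim\|u\|_{L^2}\,\cE_{\mathbf 1_U}(u)^{1/2}
 +\|u\|_{L^2}^2.
\]
\end{lemma}

\begin{proof}
Let $\Psi(x)=|x-\frac12|^{3/2}$ and $\psi=\Psi(|\om|)$. Put
\[
 H_1=\int_\sD\mathbf 1_U(\alpha_2)|\om_1\om_3|\,(\psi_3-\psi_1)\,d\nu_1.
\]
We claim that $V\le CH+C'$. Both $V$ and $H$ are bounded on bounded sets, so we
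may take $r_1$ large. Then $H_1$ is an integral over $\rho\in I$ and
$\iota=\pm1$, with density $4\pi^4\xi_1^2(1+O(r_1^{-1}))|\rho|$. By
\eqref{jump},
\[
 \Delta:=|\om_3|-|\om_1|=-\iota\rho|\om_1|y_1/s_1+O(r_1^{-2}).
\]
Since $\Psi''=\frac34|x-\frac12|^{-1/2}$, Taylor's formula gives
\[
 \psi_3-\psi_1\ge\Psi'(|\om_1|)\,\Delta
 +\tfrac38\Delta^2(\fd_1+|\Delta|)^{-1/2}.
\]
The leading parts of the first term cancel between $\iota=\pm1$, so this term
contributes $O(1)$. The second term is nonnegative. If $\fd_1\le\frac14$, then
$|\Delta|\sim r_1^{-1}$ and $|\xi_1|\sim r_1$, so it contributes at least
$cV_1$. If $\fd_1>\frac14$, then $V_1\le2$. The claim follows.

By symmetry,
\[
 \int Hu^2\,d\alpha=\frac12\int_\sD\mathbf 1_U(\alpha_2)|\om_1\om_3|
 (u_1^2-u_3^2)(\psi_3-\psi_1)\,d\Pi.
\]
We have $|\psi_3-\psi_1|\lesssim r_2/r_1$. The Cauchy--Schwarz inequality and
\eqref{kD} bound this integral by
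$C\|u\|_{L^2}\cE_{\mathbf 1_U}(u)^{1/2}$.
\end{proof}

\begin{lemma}[Weighted energy estimate]\label{lem:energy}
Let $w>0$ satisfy $|\log(w_3/w_1)|\lesssim r_2/r_1$ on $\sD\cup\sP$. If
$2\le p<\infty$, $u\ge0$ and $\jb k^2u^p\in L^1$, then
\[
 \int u^{p-1}w^{-1}\cL(wu)\,d\alpha\le-c\,\cE_g(u^{p/2})+C\|u\|_{L^p}^p.
\]
For $p=2$ this also holds when $u$ changes sign.
\end{lemma}

\begin{proof}
Put $\varphi=\log\bigl(|\om_1|w_3/(|\om_3|w_1)\bigr)$. This is $O(r_2/r_1)$ and
is odd under $\alpha_1\leftrightarrow\alpha_3$. After symmetrization, $\cD_g$
contributes
\[
 \int_\sD g_2|\om_1\om_3|\bigl[e^\varphi u_1^{p-1}u_3
 +e^{-\varphi}u_3^{p-1}u_1-u_1^p-u_3^p\bigr]d\Pi.
\]
The bracket is at most
\begin{multline*}
 -(u_1-u_3)(u_1^{p-1}-u_3^{p-1})+|\varphi||u_1^p-u_3^p|
 +C\varphi^2(u_1^p+u_3^p)\\
 \le-c_p(u_1^{p/2}-u_3^{p/2})^2+C_p\varphi^2(u_1^p+u_3^p).
\end{multline*}
For $p=2$ and any signs, it equals $-(u_1-u_3)^2+2(\cosh\varphi-1)u_1u_3$. The
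terms of order $\varphi^2$ are controlled by \eqref{kD}.

By Young's inequality, symmetry and \eqref{kP}, the operator $\cP_g$
contributes at most $C\int V|u|^p\,d\alpha$. This is absorbed using
Lemma~\ref{lem:hardy}, because $\cE_{\mathbf 1_U}\le M\cE_g$.
\end{proof}

\subsection{Smoothing by two collisions}

For $L\ge1$ and large $r$, let
\[
 \cM u(\alpha)=\sum_{\iota=\pm1}\int_{-L}^Lu(\alpha^{\rho,\iota})
 \jb\rho^{-3}\,d\rho.
\]
Note that $\cM1$ is bounded independently of $L$.

\begin{lemma}[Two collisions]\label{lem:two}
Let $\eta>0$, $p\ge2$ and $u\ge0$. If $|y_1|\ge\frac14$ and $|\xi_1|$ is large
in terms of $L$ and $\eta$, then
\[
 \cM^2u(\alpha_1)\le C\eta\|u\|_{L^\infty}
 +C_{L,\eta}\,r_1^{2/p}\,\|u\|_{L^p(r_1/2\le r\le2r_1)},
\]
where $C$ is absolute.
\end{lemma}

\begin{proof}
Fix $\iota,\iota'$, and let $k''=(\xi'',\zeta'')$ be the wave vector of
$(\alpha_1^{\rho,\iota})^{\rho',\iota'}$. Then $k''=k_1+k_2-k_2'$, where $k_2$
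and $k_2'$ are the two low wave vectors. By \eqref{jump}, the map
\[
 (\rho,\rho')\longmapsto
 \Bigl(\frac{\xi''-\xi_1}{\vartheta\om_1},\ \zeta''-\zeta_1\Bigr)
\]
depends smoothly on $(\vartheta,e_1)$. At $\vartheta=0$ it equals
\[
 \bigl(-y_1(\iota\rho^2-\iota'\rho'^2),\ \iota\rho-\iota'\rho'\bigr),
\]
whose Jacobian has modulus $2|y_1||\rho-\rho'|$.

The region $|\rho-\rho'|<\eta$ contributes at most $C\eta\|u\|_{L^\infty}$.
Cover the rest of $[-L,L]^2$ by $O_{L,\eta}(1)$ small discs. For small
$|\vartheta|$, the map $(\rho,\rho')\mapsto k''$ is injective on each disc, with
Jacobian at least $c\eta|\om_1|/r_1\ge c\eta r_1^{-2}$. H\"older's inequality
and a change of variables complete the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lin}}

In Steps 1--3 we consider a subsolution $v\ge0$ with $v(0)\le f_0$ and
$\sup_t[v]_{\mu'}<\infty$. We prove that
\begin{equation}\label{apriori}
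 \sup_t\,[v(t)]_\mu\le CZ.
\end{equation}

\paragraph{Step 1: the $L^p$ bound.}
Let $\mu_1=(\mu+\mu')/2$, and fix $p>\max(2,8/(\mu'-\mu))$. Then
$p(\mu'-\mu_1)=p(\mu_1-\mu)>4$. Lemma~\ref{lem:energy} applies with
$w=|\om|^j\jb k^{-\mu_1}$ and $u=v/w$. By Gronwall's inequality,
\begin{equation}\label{Lp}
 \sup_t\bigl\|\jb k^{\mu_1}|\om|^{-j}v(t)\bigr\|_{L^p}\le CZ.
\end{equation}

\paragraph{Step 2: the diffusive region.}
We work on an interval $J=[t_0,t_0+T_1]\cap[0,T]$. Put
\[
 u=\jb k^\mu|\om|^{-j}v,\qquad X=\sup_J\|u\|_{L^\infty},\qquad
 Z'=Z+[v(t_0)]_\mu.
\]
Let $K$ be large in terms of $L$, $\eta$ and $U$. For $|\xi|\ge K/2$,
Lemma~\ref{lem:meas}(a) and \eqref{ell} bound the loss rate of $\cD_g$ below by
$c\xi^2$. We split its gain term at $|\rho|=L$ and use \eqref{kP} for $\cP_g$.
This gives
\[
 \partial_tu+c\xi^2u\le C\xi^2\cM u+C\bigl(L^{-2}\xi^2+|\xi|^{1/2}\bigr)X+Z,
\]
with $c,C$ independent of $L,\eta,K$.

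Integrate in time, and insert the result into its own term $\cM u$. One
collision changes $|\xi|$ by a factor between $\frac12$ and $2$. Hence both
time kernels are bounded by $C\xi^2e^{-c\xi^2t/4}$, where $\xi$ refers to the
starting mode, and this kernel has integral $O(1)$. For $|\xi|\ge K$ we obtain
\[
 u\le C\sup_J\cM^2u+C(L^{-2}+K^{-1})X+CZ'.
\]
Let $E=\{|y|\ge\frac14,\ |\xi|\ge K\}$. By Lemma~\ref{lem:two}, \eqref{Lp} and
$\mu_1-\mu>2/p$,
\begin{equation}\label{onE}
 \sup_{J\times E}u\le C(\eta+L^{-2}+K^{-1})X+C_{L,\eta}Z'.
\end{equation}

\paragraph{Step 3: the remaining region.}
Define
\[
 \bar w_\mu=|\om|\jb\xi^{-\mu}\ \text{ if }|y|\le\tfrac12,\qquad
 \bar w_\mu=|\om|^j\jb k^{-\mu}\ \text{ if }|y|>\tfrac12.
\]
Then $\bar w_\mu\sim|\om|^j\jb k^{-\mu}$ everywhere. Where $|\xi|\le K$, we have
$\cL\bar w_\mu\le CK^2\bar w_\mu$. Where $|y_1|<\frac14$, the set $\sP$ is empty
by \eqref{onP}, and $|y_3|\le\frac12$ on $\sD$. Thus
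\[
 (\cD_g\bar w_\mu)_1=2\bar w_{\mu,1}\int_\sD g_2|\om_1\om_3|
 \Bigl(\frac{\jb{\xi_1}^\mu}{\jb{\xi_3}^\mu}-1\Bigr)d\nu_1\le C\bar w_{\mu,1}
\]
by \eqref{onD} and \eqref{kD}. So $\cL\bar w_\mu\le C_K\bar w_\mu$ outside $E$,
and likewise for $\bar w_{\mu-1}$.

Lemma~\ref{lem:comp}, with $w=e^{C_Kt}\bar w_{\mu-1}$, now gives
\[
 v\le Ce^{(C_K+1)(t-t_0)}\Bigl(\sup_{J\times E}u+Z'\Bigr)\bar w_\mu
 \quad\text{on }J,
\]
with $C$ independent of $K$. Choose $T_1=1/(C_K+1)$. By \eqref{onE},
\[
 X\le C(\eta+L^{-2}+K^{-1})X+C_{L,\eta}Z'.
\]
Take $\eta$ small, then $L$ large, then $K$ large. Since $X<\infty$, we get
$X\le CZ'$. Iterating over finitely many intervals proves \eqref{apriori}.

\paragraph{Step 4: conclusion.}
Multiply $f_0$, $F$ and $\cP_g$ by $\mathbf 1_{\{1/N\le r\le N\}}$, and let
$f^N$ be the corresponding minimal solution. By Lemma~\ref{lem:bar} with $a=0$
and $q$ large, $f^N\le C_Nw$. In particular $\sup_t[f^N]_{\mu'}<\infty$. Each
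$f^N$ is a subsolution of \eqref{lin}, and $f^N\uparrow f$ by \eqref{duh}. So
\eqref{apriori} gives the bound for $f$.

If $v$ is any subsolution with $v(0)\le f_0$, then $(v-f)_+$ is a polynomially
bounded subsolution with zero datum and zero source. It vanishes by
\eqref{apriori}, applied with $j=0$ and $\mu'$ sufficiently negative. \qed

\section{Well-Posedness with Polynomial Decay}\label{sec:poly}

Fix $\kappa>0$ with $4\kappa\le\min(1,m-4)$. In case (ii) of
Theorem~\ref{thmB}, we also require $2\kappa<m-5$. Put
\[
 \mu_0=m-\kappa,\qquad g_*=\jb k^{-m-\kappa},\qquad
 W=r^{-1/2}\jb r^{2+\kappa}\ge1,\qquad \tu=Wu.
\]
In this section $\|\cdot\|$ is the $L^2$ norm. If $u\in L^\infty_{\mu_0}$, then
$\jb k\tu\in L^2$. The weight $1/W$ is admissible in Lemma~\ref{lem:energy}.

\subsection{The difference estimate}

\begin{proposition}[Dependence on the frozen spectrum]\label{prop:diff}
Let $u,v\in L^\infty_{\mu_0}$ and $0\le f,f'\le C\jb k^{-\mu_0}$. Put
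\[
 \mathcal I=\Bigl|\int W^2v\,\bigl(\cL_uf+\cG(u,f')\bigr)d\alpha\Bigr|.
\]
Then
\begin{equation}\label{d1}
 \mathcal I\lesssim\|\tu\|\|\tv\|+\|\tu\|\,\cE_{g_*}(\tv)^{1/2}
 +\|\tv\|\,\cE_{g_*}(\tu)^{1/2}.
\end{equation}
If $2\kappa<m-5$, then also
\begin{equation}\label{d2}
 \mathcal I\lesssim\|\tu\|\|\tv\|+\|\tv\|\,\cE_f(\tu)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Split the triads into dyadic blocks on which the smallest radius is comparable
to $\rho$ and the other two to $R\gtrsim\rho$. A block with a low mode has
\emph{type D} if the other two modes lie on the same branch, and \emph{type P}
otherwise. On the remaining blocks $\rho\sim R$. Modes that are not low are
called \emph{large}.

Lemma~\ref{lem:meas} bounds $\int\om_*\,d\nu_i$ over a block. If $\alpha_i$ is
large, the bound is $R^2\rho^2$, and it improves to $R^{1/2}\rho^{7/2}$ in type
P. If $\alpha_i$ is low, the bound is $R^5/\rho$ in type D and $R^2\rho^2$ in
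type P. By the Cauchy--Schwarz inequality,
\[
 \int_{\rm block}\om_*|\tv_i\tu_l|\,d\Pi\lesssim\|\tu\|\|\tv\|\times
 \begin{cases}
 R^2\rho^2&\text{if both modes are large},\\
 R^{7/2}\rho^{1/2}&\text{if one is low, type D},\\
 R^{5/4}\rho^{11/4}&\text{if one is low, type P}.
 \end{cases}
\]
A block therefore contributes to $\mathcal I$ at most $C\|\tu\|\|\tv\|$ times
the following quantity.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l}
 \cP_uf& W(R)W(\rho)^{-1}\jb R^{-\mu_0}R^{5/4}\rho^{11/4}\\
 f\cA(u),\ \text{output large}& \jb R^{-\mu_0}R^2\rho^2\\
 \cG(u,f')& W(\rho)W(R)^{-1}\jb R^{-\mu_0}R^{5/2}\rho^{3/2}\\
 f\cA(u),\ \text{output low, type P}&
   W(\rho)W(R)^{-1}\jb\rho^{-\mu_0}R^{5/4}\rho^{11/4}\\
 \cD_uf& W(R)W(\rho)^{-1}\jb R^{-\mu_0}R^{7/2}\rho^{1/2}
\end{array}
\]
In the third line we used $|\om_1|\lesssim\rho/R$ in type D.

We have $(\rho/R)^{1/2}\lesssim W(R)/W(\rho)\lesssim(R/\rho)^2$. So each of the
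first three lines is $O(R^4\jb R^{-\mu_0}(\rho/R)^{3/4})$, which is summable.
The fourth line sums in $R$ to $O(\rho^{9/4}\jb\rho^{7/4-\mu_0})$, which is
summable in $\rho$. The fifth line equals
$R^3\jb R^{2+\kappa-\mu_0}\rho\jb\rho^{-2-\kappa}$, which is summable if
$2\kappa<m-5$. Two terms remain.

\emph{The term $\cD_uf$ for general $m>4$.} By symmetry its contribution is
\[
 \int_\sD u_2\bigl(|\om_1|f_3-|\om_3|f_1\bigr)
 \bigl(|\om_1|W_1\tv_1-|\om_3|W_3\tv_3\bigr)d\Pi.
\]
The integrand is bounded by
\[
 C|u_2|\,\om_1^2\jb{r_1}^{-\mu_0}W_1
 \Bigl(|\tv_1-\tv_3|+\frac{r_2}{r_1}|\tv_1|\Bigr).
\]
Apply the Cauchy--Schwarz inequality with the weight $g_*(\alpha_2)$, and use
\eqref{kD}. We get the bound
$CN_1^{1/2}\|\tu\|(\cE_{g_*}(\tv)^{1/2}+\|\tv\|)$, where
\[
 N_1=\sup_\rho\frac{\jb\rho^{m+\kappa}}{W(\rho)^2}
 \sum_{R\gtrsim\rho}W(R)^2\jb R^{-2\mu_0}\frac{R^5}\rho
 \lesssim\sup_\rho\,\jb\rho^{4-m+3\kappa}\le1.
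\]

\emph{The term $f\cA(u)$ with low output, in type D.} Relabel the output as
$\alpha_2$ and symmetrize in the other two modes. The contribution is
\[
 \int_\sD W_2\tv_2f_2\,\om_2\,(\om_1u_3+\om_3u_1)\,d\Pi.
\]
By \eqref{DP} and \eqref{onD}, the integrand is bounded by
\[
 CW_2|\tv_2|f_2\,\om_1^2\,\frac{r_2}{r_1}\,W_1^{-1}
 \Bigl(|\tu_1-\tu_3|+\frac{r_2}{r_1}|\tu_1|\Bigr).
\]
Let $\gamma$ be either $g_*$ or $f$. In both cases
$\gamma\lesssim\jb k^{-\mu_0}$ and $f^2\lesssim\gamma\jb k^{-m+3\kappa}$. The
Cauchy--Schwarz inequality with the weight $\gamma_2$ gives the bound
$CN_2^{1/2}\|\tv\|(\cE_\gamma(\tu)^{1/2}+\|\tu\|)$, where
\[
 N_2=\sup_\rho W(\rho)^2\jb\rho^{-m+3\kappa}
 \sum_{R\gtrsim\rho}\frac{\rho^2}{R^2W(R)^2}\frac{R^5}\rho
 \lesssim\sup_\rho\,\jb\rho^{4-m+3\kappa}\le1.
\]
This proves \eqref{d1} and \eqref{d2}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}

In either case there are $M$ and a shear patch $U$ such that $\|n_0\|_m\le M$
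and $n_0\ge M^{-1}$ on $U$.

\paragraph{Step 1: an invariant set.}
Let $\cS$ consist of the functions $g$ on $[0,T]$ with
$0\le g\le2M\jb k^{-\mu_0}$ and $g\ge(2M)^{-1}$ on $U$. For $g\in\cS$, let
$f=\Phi(g)$ be the minimal solution of $\partial_tf=\cL_gf+\cG(g,g)$ with datum
$n_0$.

Since $2\mu_0-4\ge m$, the source is bounded in $L^\infty_m$ by \eqref{AG}.
Proposition~\ref{prop:lin} gives $\|f(t)\|_\mu\le C_\mu$ for every $\mu<m$, and
the equation then gives $\|\partial_tf\|_{\mu-2}\le C_\mu$. By interpolation,
\begin{equation}\label{holder}
 \|f(t)-f(t')\|_{\mu-2\beta}\le C_\mu|t-t'|^\beta\qquad(\mu<m,\ 0<\beta\le1).
\end{equation}
Choosing $\mu-2\beta=\mu_0$, we see that $\Phi(\cS)\subset\cS$ for some $T>0$
that depends only on $m$, $M$ and $U$.

\paragraph{Step 2: a lower bound in case (i).}
By \eqref{AG}, for a suitable $C$ the function $N=e^{Ct}f/|\om|$ satisfies
\[
 \partial_tN_1\ge2\int_\sD g_2|\om_1\om_3|\,(N_3-N_1)\,d\nu_1.
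\]
For $\eta>0$ the function $x\mapsto(x+\eta)^{-1}$ is convex and decreasing.
Hence $v=|\om|/(N+\eta)$ is bounded and satisfies
\[
 \partial_tv\le\cD_gv\le(\cD_g+\cP_g)v,\qquad
 v(0)\le\om^2/n_0\lesssim\om^2\jb k^m.
\]
Proposition~\ref{prop:lin}, with $j=2$ and $\mu'=-m$, gives
$v\lesssim\om^2\jb k^{m+\kappa}$ uniformly in $\eta$. Letting $\eta\to0$, we get
\begin{equation}\label{lower}
 \Phi(g)\gtrsim g_*\qquad\text{uniformly in }g\in\cS.
\end{equation}

\paragraph{Step 3: existence in case (i).}
Let $g^0=n_0$ and $g^{l+1}=\Phi(g^l)$. The differences $v=g^{l+1}-g^l$ and
$u=g^l-g^{l-1}$ satisfy
\[
 \partial_tv=\cL_{g^l}v+\cL_ug^l+\cG(u,g^l+g^{l-1}),\qquad v(0)=0.
\]
By \eqref{lower}, $\cE_{g^l}\gtrsim\cE_{g_*}$. Lemma~\ref{lem:energy} with
$p=2$, \eqref{d1} and Young's inequality give
\[
 \frac d{dt}\|\tv\|^2+c\,\cE_{g_*}(\tv)
 \le C\|\tv\|^2+C\|\tu\|^2+\frac c2\,\cE_{g_*}(\tu).
\]
Multiplying by $e^{-3Ct}$ and integrating, we obtain
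\[
 \int_0^Te^{-3Ct}\bigl(2C\|\tv\|^2+c\,\cE_{g_*}(\tv)\bigr)dt
 \le\frac12\int_0^Te^{-3Ct}\bigl(2C\|\tu\|^2+c\,\cE_{g_*}(\tu)\bigr)dt.
\]
Thus $g^l$ converges geometrically in $L^2_{t,\alpha}$, and hence almost
everywhere. By dominated convergence the limit is a solution on $[0,T]$. It
inherits the bounds of Steps 1 and 2.

\paragraph{Step 4: uniqueness and stability.}
Let $n$ be any solution with datum $n_0$, bounded in $L^\infty_\mu$ with
$\mu>4$. By \eqref{persist} it is bounded below on $U$. So
Proposition~\ref{prop:lin} applies with $g=n$ and $F=\cG(n,n)$. It improves
$\mu$ to any exponent below $\min(m,2\mu-4)$. After finitely many steps we reach
any given exponent below $m$. In case (i), the argument of Step 2 also gives
$n\gtrsim g_*$.

Now let $n,n'$ be two solutions with data satisfying the same hypothesis. Put
$u=n-n'$ and $\bar n=(n+n')/2$. Then
\[
 \partial_tu=\cL_{\bar n}u+\cL_u\bar n+\cG(u,2\bar n).
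\]
Apply Lemma~\ref{lem:energy} with $p=2$. In case (i), use \eqref{d1} and
$\cE_{\bar n}\gtrsim\cE_{g_*}$. In case (ii), use \eqref{d2} with $f=\bar n$. In
both cases $\frac d{dt}\|\tu\|^2\le C\|\tu\|^2$, so
\begin{equation}\label{stab}
 \|W(n-n')(t)\|\lesssim\|W(n_0-n_0')\|\lesssim\|n_0-n_0'\|_m.
\end{equation}
This proves uniqueness and Lipschitz dependence.

\paragraph{Step 5: existence in case (ii).}
For $0<\eta\le1$, the datum $n_0+\eta\jb k^{-m}$ satisfies (i). The lifespan and
the bounds of Step 1 do not depend on $\eta$. Neither does the constant in
\eqref{stab}, when it is derived from \eqref{d2}. The corresponding solutions
therefore converge in $C([0,T];L^2)$ as $\eta\to0$. A subsequence converges
almost everywhere. By dominated convergence the limit is a solution with datum
$n_0$, and it satisfies \eqref{holder}. \qed

\section{Non-Existence When the Shear Modes Vanish}\label{sec:non}

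Let $n_0$ be as in Theorem~\ref{thmC}. Suppose that $n$ is a solution on
$[0,T]$, bounded in $L^\infty_\mu$ with $4<\mu\le m$. Constants in this section
may depend on $n$ and $T$. We compare the rates of the two mechanisms.

\subsection{The rate of induced diffusion}

\begin{lemma}[Weak diffusion]\label{lem:weak}
The function $\Theta_1=\sup_t\int_\sD\om_1^2n_2\,d\nu_1$ satisfies
$\Theta\lesssim\om^2\jb r^{2/5}$.
\end{lemma}

\begin{proof}
Consider first modes with $|\om|\le\frac14$. There $V\lesssim\om^2$, so
\[
 \cP_nn\lesssim\om^2\jb r^{-\mu},\qquad \cD_nn\lesssim\Theta\jb r^{-\mu}.
\]
The last bound of Lemma~\ref{lem:meas}(c) gives
\[
 \cG(n,n)\lesssim\om^2\log\frac2{|\om|}\sum_{R\gtrsim r}\frac{R^5}r\jb R^{-2\mu}
 \lesssim|\om|^{8/5}\,\frac{\jb r}r\,\jb r^{-\mu}.
\]
The multiplier $\cA(n)$ is bounded, and $n_0\lesssim\om^2\jb r^{-\mu}$.
Gronwall's inequality and the assumed bound on $n$ yield
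\begin{equation}\label{van}
 n\lesssim\jb r^{-\mu}\Bigl(|\om|^{8/5}\frac{\jb r}r+\min(1,\Theta)\Bigr)
 \qquad\text{for }|\om|\le\tfrac14.
\end{equation}

Suppose that $\Theta\lesssim\om^2\jb r^\beta$ for some $\beta\in(0,2]$. By
\eqref{kD}, this holds for $\beta=2$. On $\sD$ we have $|\om_2|\lesssim r_2/r_1$,
and in particular $|\om_2|\le\frac14$. Also
\[
 \min(1,\Theta_2)\lesssim\min\bigl(1,\jb{r_2}^{2+\beta}r_1^{-2}\bigr)
 \le\jb{r_2}^2r_1^{-4/(2+\beta)}.
\]
Inserting \eqref{van} into the definition of $\Theta$ and using
Lemma~\ref{lem:meas}(a), we get
\[
 \Theta_1\lesssim\xi_1^2\int_0^\infty\rho\jb\rho^{2-\mu}\,d\rho\;
 \bigl(r_1^{-8/5}+r_1^{-4/(2+\beta)}\bigr)
 \lesssim\om_1^2\bigl(r_1^{2/5}+r_1^{2\beta/(2+\beta)}\bigr).
\]
Starting from $\beta=2$, the successive exponents are
$1,\ \frac23,\ \frac12,\ \frac25$.
\end{proof}

\subsection{The rate of subharmonic growth}

The equation is invariant under $\xi\mapsto-\xi$, so we may assume that
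$\om_0=1$. Let $s_0\ne0$ be the value of $s$ at the mode in
Theorem~\ref{thmC}. By \eqref{persist}, there is a compact interval $I$ around
$s_0$, contained in $\{|s-s_0|\le|s_0|/2\}$, such that $n\ge c$ on
$\{s\in I,\ |\phi|\le c\}$ throughout $[0,T]$.

\begin{lemma}[Growth near the cusp]\label{lem:grow}
Let $A$ be large in terms of $s_0$. For $\alpha_1\in\Sigma$ with $r_1$ large,
\[
 \int_\sP\om_1\om_3\,n_2\,d\nu_1\gtrsim r_1^{1/2}\qquad\text{on }[0,T].
\]
\end{lemma}

\begin{proof}
On $\Sigma$ we have $\om_1=-\frac12+\fd_1$ with $A\le r_1\fd_1\le2A$. Take
$s_2\in I$ and $\sigma_3=-\sigma_1$. Then $e_3=e_1+O(r_1^{-1})$, and the
resonance function is
\[
 \Xi(\phi_2)=2\fd_1-(1-\cos\phi_2)+O(r_1^{-1}).
\]
The error is measured in $C^1$, and its constant depends only on $s_0$. For
large $A$, the function $\Xi$ changes sign on $[\fd_1^{1/2},3\fd_1^{1/2}]$, and
$|\Xi'|\sim\fd_1^{1/2}$ there.

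At the resulting zero, as $r_1\to\infty$,
\[
 |h|\to\sqrt3,\qquad
 S=s_2(1-e_1\cdot e_2)+O(r_1^{-1})\to\tfrac32s_2,\qquad
 \om_1\om_3\to\tfrac14,
\]
and $n_2\ge c$. By \eqref{radial}, these triads contribute at least
$c\,\fd_1^{-1/2}\sim r_1^{1/2}$. The integrand is nonnegative on the rest of
$\sP$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thmC} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Drop the nonnegative gain terms in \eqref{WKE}. By \eqref{AG} and
Lemmas~\ref{lem:weak} and~\ref{lem:grow},
\[
 \partial_tn\ge\bigl(cr^{1/2}-Cr^{2/5}-C\bigr)n\ge\tfrac c2\,r^{1/2}n
\]
on $\Sigma$ for large $r$. Therefore $n_0\le e^{-cTr^{1/2}/2}\,n(T)$ there.
Since $n_0$ and $n(T)$ are bounded, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $n_0$ is not identically zero on $\{\xi=0\}$, then by continuity and evenness
it is bounded below on a shear patch. Theorem~\ref{thmB}(ii) gives a solution.

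Otherwise $\partial_\xi n_0$ also vanishes on $\{\xi=0\}$, because $n_0\ge0$.
Taylor's formula then gives $n_0\lesssim\om^2\jb k^{-m}$ for every $m$. By
continuity, $n_0$ is bounded below near some mode with $\zeta=0$, and such a
mode has frequency $\pm1$. The set $\Sigma$ has positive measure outside every
ball. So the conclusion of Theorem~\ref{thmC} contradicts
$\log(1/n_0)=o(|k|^{1/2})$, and there is no solution.
\end{proof}

\begin{remark}[The equation with only the zero-frequency cut-off]
Suppose that the cut-off near $\cos\theta=0$ is retained and the other one is
dropped, as in \cite[Section 6]{X}. By \eqref{onD}, only the triads of $\sD$
with $r_2\gtrsim\varepsilon r_1$ survive, so $\Theta$ is bounded.
Lemma~\ref{lem:grow} is unchanged for small $\varepsilon$. Theorem~\ref{thmC}
therefore holds for this equation without the factor $\om^2$ in its hypothesis.
For instance, the datum $\jb k^{-m}$, $m>4$, has no solution for this truncated
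equation, although by Theorem~\ref{thmB} it has one for the full equation.
\end{remark}

\end{document}
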